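\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\dist}{\mathrm{dist}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\fP{\mathfrak{P}}
\def\ve{\varepsilon}

\title{\bf Tur\'an numbers of hypergraph trees:\\ divergence and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\it $r$-tree} is an $r$-uniform hypergraph whose edges can be listed so that each edge after the first meets the union of its predecessors inside a single predecessor. The limit of $\ex(n,\cT)/\binom{n}{r-1}$ is known for tight $r$-trees $\cT$ and, when $r\ge4$, for $r$-trees with two vertices of degree $1$ in every edge. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete asked whether this limit exists for every hypergraph tree. We show that the answer is negative for each $r\geq 4$. For one connected $4$-tree with seven edges, the ratio tends to its upper limit exactly along those sequences of $n$ that are asymptotic to powers of $2$. We also show that, for each $r\geq4$, no algorithm decides whether $\ex(n,\cT)=(a+o(1))\binom{n}{r-1}$ for a given $r$-tree $\cT$ and integer $a$, even if every edge of $\cT$ has a vertex of degree $1$.
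\end{abstract}

\section{Introduction, tight and reducible hypertrees}

An {\it $r$-graph} is a family of $r$-element sets. For an $r$-graph $\cH$, the Tur\'an number $\ex(n,\cH)$ is the maximum number of edges in an $\cH$-free $r$-graph on $[n]:=\{1,\dots,n\}$. Following F\"uredi and Jiang~\cite{FJ}, we call $\cH$ an {\it $r$-tree} if it has an edge ordering $E_1,\dots,E_m$ in which, for each $i>1$, the set $E_i\cap(E_1\cup\dots\cup E_{i-1})$ lies inside one of $E_1,\dots,E_{i-1}$. An $r$-tree need not be connected. It is {\it tight} if the ordering can be chosen so that all these intersections have size $r-1$. It is {\it $k$-reducible} if every edge has at least $k$ vertices of degree $1$.

Every $r$-tree has Tur\'an number $O(n^{r-1})$, and the basic problem is to find the coefficient of $\binom n{r-1}$. There are two general answers. The first was conjectured by Kalai (see~\cite{FF}) and contains the Erd\H{o}s--S\'os conjecture. Its proof, found by GPT-6 Astra, is presented by Mubayi and Verstra\"ete~\cite{MV}. The lower bound comes from R\"odl's packings~\cite{Rodl}.

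\begin{theorem}[\cite{MV}]\label{kalai}
A tight $r$-tree $\cT$ with $v$ vertices has $\ex(n,\cT)=(\frac{v-r}{r}+o(1))\binom n{r-1}$.
\end{theorem}

The second involves the {\it cross-cut number} $\sigma(\cT)$, the least size of a set that meets each edge of $\cT$ exactly once.

\begin{theorem}[F\"uredi and Jiang~\cite{FJ}]\label{FJ}
For $r\geq 4$, a subgraph $\cT$ of a $2$-reducible $r$-tree has $\ex(n,\cT)=(\sigma(\cT)-1+o(1))\binom n{r-1}$.
\end{theorem}

For results on expansions and blowups of graph trees see~\cite{Furedi,KMV,blowups,FK,HW}. F\"uredi and Jiang end their paper by pointing to the $1$-reducible trees, which lie between the two regimes, and to general $r$-trees. In view of the two theorems one may hope for a formula that covers all of them. The first step towards such a formula was posed as a problem in~\cite[Section 6]{trunk}, where the limit below was shown to exist for tight trees.

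\begin{question}[F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{trunk}]\label{question}
Does the limit of $\ex(n,\cT)/\binom n{r-1}$ exist whenever $\cT$ is a subgraph of a tight $r$-tree?
\end{question}

Every $r$-tree is such a subgraph~\cite[Proposition 5.1]{FJ}. In this paper we answer Question~\ref{question} in the negative for every $r\geq 4$. We then show that the asymptotic Tur\'an problem for $1$-reducible $r$-trees is undecidable for every $r\ge4$. So with two vertices of degree $1$ in each edge there is a simple formula, and with one there is not even an algorithm. The precise statements are in Section~\ref{s:main}.

The closest undecidability result we know of is due to Li and Liu~\cite{LL}. They reduce the halting problem to the comparison of the Tur\'an density of a $3$-graph with a fixed positive rational. Trees have Tur\'an density zero, so that result does not apply to them.

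\section{Definitions and notation}\label{s:def}

Let $\cF$ be an $r$-graph. The {\it link} of a set $D$ is $\cF(D):=\{E\setminus D: D\subseteq E\in\cF\}$, and its {\it degree} is $\deg_\cF(D):=|\cF(D)|$. The {\it shadow} $\partial\cF$ consists of the $(r-1)$-sets of positive degree. We obtain $\cF-X$ by deleting the vertices of $X$ and all edges that meet $X$. For a family $\fP$ of $r$-graphs, $\ex(n,\fP)$ refers to $r$-graphs that contain no member of $\fP$. The path with five vertices is $P_5$, and $\|x\|$ is the distance from $x$ to the nearest integer. {\it Almost all} means all but an $o(1)$ fraction. Implicit constants may depend on the forbidden hypergraphs.

We write $\cH+\cH'$ for a vertex-disjoint union and $m\cH$ for $m$ disjoint copies of $\cH$. If $D$ is disjoint from $V(\cH)$, then $D\times\cH:=\{D\cup E:E\in\cH\}$. For a new vertex $c$ we call $\cone(\cH):=\{c\}\times\cH$ a {\it cone} with {\it tip} $c$. It is a tree if and only if $\cH$ is a tree. Any nonempty set of singletons is a $1$-reducible $1$-tree.

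Besides cones and disjoint unions we use one more operation. Take a graph forest and replace each edge $xy$ by $\{x,y\}\times\cR_{xy}$, where the $\cR_{xy}$ are disjoint $(k-2)$-trees on new vertices. The result is a $k$-tree: order the edges of the forest so that each has at most one vertex in earlier edges, and list the blocks in this order. All three operations produce $1$-reducible trees from $1$-reducible trees.

\begin{proposition}[{\cite[Proposition 5.4]{FJ}}]\label{shadow}
If $\cT$ is an $r$-tree with $v$ vertices and $\cF$ is a $\cT$-free $r$-graph, then $|\cF|\leq(v-r)|\partial\cF|$. Hence $\ex(n,\cT)\leq (v-r)\binom n{r-1}$.
\end{proposition}

\section{Lower bounds from binary projective spaces}\label{s:lower}

A {\it line} is a triple $\{x,y,x+y\}$ of nonzero vectors in $\mathbb F_2^k$. For $r\geq4$ define
$$\cD^r_k:=\{E\subseteq\mathbb F_2^k\setminus\{0\}: |E|=r,\ E\text{ contains a line}\}.$$
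Put $n=2^k-1$. There are $\frac13\binom n2$ lines, and only $O(n^{r-2})$ of the $r$-sets contain two of them. Therefore
\begin{equation}\label{eq:D}
|\cD^r_k|=(\gamma_r+o(1))\binom n{r-1},\qquad\text{where }\gamma_r:=\frac{(r-1)(r-2)}6 .
\end{equation}
Every vertex has degree $O(n^{r-2})$, so deleting $o(n)$ vertices or adding $o(n)$ isolated vertices does not affect~\eqref{eq:D}. This gives the following.

\begin{proposition}\label{lower}
If $\cD^r_k$ is $\fP$-free for all $k$, then $\ex(n,\fP)\geq(\gamma_r-o(1))\binom n{r-1}$ along every sequence $n\to\infty$ with $\|\log_2n\|\to0$. \qed
\end{proposition}

One feature of $\cD^r_k$ distinguishes it from the same construction over an arbitrary Steiner triple system.

\begin{proposition}\label{C4}
Let $a,b$ be distinct nonzero vectors. The pairs $\{x,y\}$ outside $\{0,a,b,a+b\}$ for which $\{a,b,x,y\}$ contains a line form a disjoint union of $4$-cycles.
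\end{proposition}

\begin{proof}
These are the pairs with $x+y\in\{a,b\}$.
\end{proof}

\section{Main results: divergence and undecidability}\label{s:main}

Let $\cT_0:=\{a,b\}\times(K_{1,3}+P_5)$, that is,
$$\cT_0=\{ab12,\ ab13,\ ab14,\ ab56,\ ab67,\ ab78,\ ab89\}.$$
This is a connected $4$-tree, and adding the edge $ab45$ makes it tight. It is a suspension of a graph in the sense of~\cite{CGHZ}.

\begin{theorem}[A tree with seven edges]\label{seven}
We have $\ex(n,\cT_0)\leq\binom n3+O(n^2)$. Along any sequence $n\to\infty$,
$$\ex(n,\cT_0)\Big/\binom n3\to1\quad\text{if and only if}\quad\|\log_2n\|\to0 .$$
In particular, $\ex(n,\cT_0)/\binom n3$ does not converge.
\end{theorem}

For the last assertion compare $n=2^k$ with $n=3\cdot2^k$. In higher uniformities the same behaviour occurs even among $1$-reducible trees.

\begin{theorem}[Divergence]\label{diverge}
For every $r\geq5$ there are a $1$-reducible $r$-tree $\cT$ and a rational $a>0$ such that $\ex(n,\cT)\leq(a+o(1))\binom n{r-1}$ and, along any sequence $n\to\infty$,
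$$\ex(n,\cT)\Big/\binom n{r-1}\to a\quad\text{if and only if}\quad\|\log_2n\|\to0 .$$
\end{theorem}

A {\it Wang tile} is a unit square with coloured sides. A finite nonempty set of Wang tiles {\it tiles the plane} if translates of its members can be placed at all points of $\mathbb Z^2$ so that touching sides have equal colours. Berger~\cite{Berger} proved that no algorithm decides whether a given set tiles the plane.

\begin{theorem}[Undecidability]\label{undecidable}
Fix $r\geq4$. From a set of Wang tiles one can compute a $1$-reducible $r$-tree $\cT$ and an integer $a$ such that
\begin{align*}
\lim_{n\to\infty}\ex(n,\cT)\Big/\binom n{r-1}&=a\quad\text{if the set tiles the plane,}\\
\limsup_{n\to\infty}\ex(n,\cT)\Big/\binom n{r-1}&<a\quad\text{otherwise.}
\end{align*}
Hence it is undecidable whether a given $1$-reducible $r$-tree $\cT$ and a given integer $a$ satisfy $\ex(n,\cT)=(a+o(1))\binom n{r-1}$.
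\end{theorem}

Thus neither the upper nor the lower limit is given by a computable rational-valued parameter of the tree, such as those in Theorems~\ref{kalai} and~\ref{FJ}.

We prove Theorems~\ref{diverge} and~\ref{undecidable} for finite families of cones, and then pass to a single (disconnected) tree by the next result.

\begin{theorem}[From a family to one tree]\label{transfer}
Let $r\geq2$ and let $\fP$ be a finite nonempty family of $r$-trees, each of which is a cone. Put $M:=\max_{\cP\in\fP}|V(\cP)|$, $s:=M|\fP|-1$ and $\cT:=\sum_{\cP\in\fP}M\cP$. Then for all large $n$,
$$\ex(n,\cT)=\binom nr-\binom{n-s}r+\ex(n-s,\fP).$$
\end{theorem}

Khormali and Palmer~\cite{KP} proved a formula of this shape for disjoint copies of one linear star; for graphs see Gorgol~\cite{Gorgol}. What matters for us is that one tree can forbid several different cones at once.

\section{Lemmas on cones, and the proof of Theorem~\ref{transfer}}\label{s:cones}

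Let $k\geq2$ and let $\cL$ be a $k$-graph on a subset of $[n]$. A vertex is {\it rich} in $\cL$ if its degree is at least $n^{k-3/2}$.

\begin{lemma}[Cones at rich vertices]\label{rich}
Fix $k$-trees $\cA_1,\dots,\cA_j$ that are cones, and a possibly empty $k$-graph $\cB$. Let $n$ be large. If $v_1,\dots,v_j$ are distinct rich vertices of $\cL$ and $\cL-\{v_1,\dots,v_j\}$ contains $\cB$, then $\cL$ contains $\cA_1+\dots+\cA_j+\cB$.
\end{lemma}

\begin{proof}
Deleting $O(1)$ vertices from $\cL(v_i)$ removes $O(n^{k-2})$ edges. By Proposition~\ref{shadow}, what remains contains any fixed $(k-1)$-tree. So we can embed the $\cA_i$ one at a time, with tip $v_i$, avoiding the other $v_l$ and all vertices already used.
\end{proof}

We also use the following observation repeatedly. If a hypergraph contains no $m\cP$, then a maximal collection of disjoint copies of $\cP$ gives a set of fewer than $m|V(\cP)|$ vertices that meets every copy of $\cP$.

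\begin{proof}[Proof of Theorem~\ref{transfer}]
Take an extremal $\fP$-free $r$-graph on $n-s$ vertices, and add $s$ new vertices together with all $r$-sets that meet them. In a copy of $\cT$, one of the $s+1$ cones would miss the new vertices. This proves the lower bound.

Now let $\cF$ be a $\cT$-free $r$-graph on $[n]$, and let $R$ be its set of rich vertices. By Lemma~\ref{rich}, $|R|\leq s$. If $|R|=s$, the same lemma shows that $\cF-R$ is $\fP$-free, and the bound follows.

Suppose that $s-M<|R|<s$. Then $\cF-R$ contains no $M\cP$ with $\cP\in\fP$, since the other $s+1-M$ cones could be placed at rich vertices. So a set $X$ of $O(1)$ vertices outside $R$ meets all copies of members of $\fP$ in $\cF-R$. We may assume $|R\cup X|\geq s$. Only $o(n^{r-1})$ edges meet $X$, and hence
$$|\cF|\leq(s-1+o(1))\binom n{r-1}+\ex(n-s,\fP).$$

Suppose that $|R|\leq s-M$. For some $\cP\in\fP$ there are no $|V(\cT)|$ disjoint copies of $\cP$ in $\cF-R$, as otherwise we could build $\cT$ greedily. Deleting $O(1)$ further vertices makes $\cF-R$ free of $\cP$, and Proposition~\ref{shadow} gives
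$$|\cF|\leq\big((s-M)+(M-r)+o(1)\big)\binom n{r-1}.$$
In both of these cases $|\cF|$ is below the lower bound when $n$ is large.
\end{proof}

\section{Structure of almost projective triple systems}\label{s:steiner}

Let $\cS$ be a {\it partial Steiner triple system} on $[n]$, that is, a $3$-graph in which every pair has degree at most $1$. For $a\in[n]$, let $\tau_a$ be the involution of $[n]$ that swaps $x$ and $y$ whenever $axy\in\cS$ and fixes all other vertices. The {\it walk} of $(a,b,x)\in[n]^3$ is
$$x_0=x,\quad x_1=\tau_ax_0,\quad x_2=\tau_bx_1,\quad x_3=\tau_ax_2,\quad x_4=\tau_bx_3 .$$
For fixed $a,b$ each map $x\mapsto x_i$ is a bijection. So if $(a,b,x)$ is uniformly distributed, then so is each $(a,b,x_i)$.

It is classical that the Steiner triple systems with the property in Proposition~\ref{C4} are the binary projective spaces; see~\cite{SW}. We need an approximate version. Recovering a group from an almost associative operation is a known technique, in the spirit of~\cite{BLR}; see Gowers and Long~\cite{GL} for a much harder form of the problem. We include a proof of the statement we use.

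\begin{lemma}[Almost projective systems]\label{group}
Let $n\to\infty$ along some sequence. Suppose that for each such $n$ there is a partial Steiner triple system on $[n]$ that covers almost all pairs, and in which the walk of almost every $(a,b,x)$ repeats a vertex. Then $\|\log_2n\|\to0$.
\end{lemma}

\begin{proof}
For almost all $(a,b,x)$ we have $a\ne b$ and $x_i\neq x_{i+1}$ for all $i$. Then $x_i\neq x_{i+2}$, since otherwise the pair $x_ix_{i+1}$ lies in two triples. Also $x_0=x_3$ would give $x_1=x_2$, and $x_1=x_4$ would give $x_2=x_3$. So the repetition is $x_4=x_0$, which says that $\tau_a\tau_bx=\tau_b\tau_ax$. Since $\tau_uv=\tau_vu$ for every covered pair $uv$, almost all $(a,b,x)$ satisfy
$$\tau_{\tau_ab}\,x=\tau_x\tau_ab=\tau_a\tau_xb=\tau_a\tau_bx .$$

For permutations $g,h$ of $[n]$, let $\dist(g,h)$ be the fraction of points at which they differ. This metric is invariant under left and right multiplication. Define
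$$\delta(g):=\frac1n\sum_{b\in[n]}\dist(g\tau_b,\tau_{g(b)}).$$
The triangle inequality gives $\delta(gh)\leq\delta(g)+\delta(h)$, and we have just seen that the average of $\delta(\tau_a)$ is $o(1)$.

Fix $0<\eta<10^{-3}$. Let $A$ be the set of those $a$ for which $\delta(\tau_a)\leq\eta^2$ and $\tau_a$ has at most $\eta n$ fixed points. For large $n$ we have $|A|\geq(1-\eta)n$. If $a\neq a'$, then $\tau_a$ and $\tau_{a'}$ agree only at common fixed points. Hence
\begin{equation}\label{eq:far}
\dist(\tau_a,\tau_{a'})\geq1-\eta\quad\text{for distinct }a,a'\in A.
\end{equation}
Let $W_j$ be the set of products of $j$ factors $\tau_a$ with $a\in A$. Note that $W_2\subseteq W_4$. For $g\in W_4$ put
$$B(g):=\{b\in A: g(b)\in A,\ \dist(g\tau_b,\tau_{g(b)})\leq\eta\}.$$
As $\delta(g)\leq4\eta^2$, we have $|B(g)|\geq(1-6\eta)n$. If $g,h\in W_4$ agree at a point of $B(g)\cap B(h)$, then $\dist(g,h)\leq2\eta$. If not, then $\dist(g,h)\geq1-12\eta$. So being at distance at most $1/2$ is an equivalence relation on $W_4$, and its classes have diameter at most $2\eta$. Let $\Gamma$ be the set of classes.

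The class of $g$ contains $\tau_{g(b)}\tau_b\in W_2$ for every $b\in B(g)$. We multiply two classes by multiplying representatives from $W_2$. A change of representatives moves the product by at most $4\eta$, so this is well defined. If $f,g,h,u,v\in W_2$, with $u$ equivalent to $fg$ and $v$ equivalent to $gh$, then $\dist(uh,fv)\leq4\eta$. So the multiplication is associative. Since $W_2$ contains the identity and is closed under inverses, $\Gamma$ is a group.

Consider the map $A^2\to\Gamma$ that sends $(a,b)$ to the class of $\tau_a\tau_b$. Each fibre has at least $(1-6\eta)n$ elements, and by~\eqref{eq:far} the map is injective for fixed $b$. Thus
\begin{equation}\label{eq:order}
(1-\eta)n\leq|\Gamma|\leq n/(1-6\eta).
\end{equation}
The average distance from $(\tau_a\tau_b)^2$ to the identity is $o(1)$. So for some $b\in A$ this distance is at most $1/2$ for at least $0.9n$ elements $a\in A$. Hence $I:=\{g\in\Gamma:g^2=1\}$ has more than $\frac34|\Gamma|$ elements. Each $g\in I$ commutes with all of $I\cap gI$, which is more than half of $\Gamma$, so $g$ is central. As $I$ generates $\Gamma$, it follows that $\Gamma$ is an elementary abelian $2$-group. So $|\Gamma|$ is a power of $2$. Since $\eta$ can be arbitrarily small, \eqref{eq:order} completes the proof.
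\end{proof}

\section{Proof of Theorem~\ref{seven} on the tree with seven edges}\label{s:seven}

A $4$-graph is $\cT_0$-free exactly when the link of every pair is $(K_{1,3}+P_5)$-free. Call a vertex of a graph $L$ {\it high} if its degree is at least $8$. Let $e_i(L)$ count the edges with exactly $i$ high ends, and let $e(L)$ count all edges.

\begin{lemma}[The links]\label{links}
Let $L$ be a $(K_{1,3}+P_5)$-free graph with at most $n$ vertices. Then every $P_5$ in $L$ contains all high vertices, and $e(L)\leq2n+O(1)$. If $L$ contains a $P_5$, then moreover
\begin{itemize}
\item[{\rm(a)}] $e_2(L)\leq10$ and $e_0(L)\leq n+O(1)$;
\item[{\rm(b)}] $e(L)+e_0(L)\leq2n+O(1)$, unless $L$ has exactly one high vertex.
\end{itemize}
\end{lemma}

\begin{proof}
A high vertex outside a $P_5$ has three neighbours outside it, which proves the first claim. If there is no $P_5$, then $e(L)\leq3n/2$ by the Erd\H{o}s--Gallai theorem~\cite{EG}. Otherwise delete the vertices of a $P_5$ and call the remaining graph $L'$. It has maximum degree at most $2$, and $e_0(L)=e(L')+O(1)$. There are at most five high vertices, so (a) holds. If there is at most one high vertex, the other claims follow from (a).

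Suppose there are at least two. Then no $P_5$ has fewer than two high vertices. So every component of $L'$ has at most four vertices, and no high vertex has neighbours in two components of $L'$ that both contain an edge. Let $I$ be the set of isolated vertices of $L'$, and let $m$ count the edges between $I$ and the high vertices. We get $e(L)=e(L')+m+O(1)$.

With exactly two high vertices, $m\leq2|I|$. With more, no two of them have three common neighbours in $I$, since this would give a $P_5$ missing a high vertex. In that case $m\leq|I|+O(1)$. Finally $e(L')\leq n-|I|$, so
$$e(L)+e_0(L)\leq2e(L')+2|I|+O(1)\leq2n+O(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
By Proposition~\ref{C4}, every $K_{1,3}$ and every $P_5$ in the link of $\{a,b\}$ in $\cD^4_k$ uses the vertex $a+b$. So $\cD^4_k$ is $\cT_0$-free, and Proposition~\ref{lower} gives the lower bound, as $\gamma_4=1$.

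Let $\cF$ be a $\cT_0$-free $4$-graph on $[n]$. For a pair $D$ write $e(D)$ and $e_i(D)$ for $e(\cF(D))$ and $e_i(\cF(D))$. By Lemma~\ref{links},
$$6|\cF|=\sum_De(D)\leq\binom n2(2n+O(1)),$$
which is the upper bound. From now on suppose that $|\cF|=(1-o(1))\binom n3$ along some sequence. We must show that $\|\log_2n\|\to0$.

Almost all $D$ have $e(D)=(2-o(1))n$, and their links contain a $P_5$. Hence $\sum_De_2(D)=o(n^3)$ by Lemma~\ref{links}(a). Call a triple {\it heavy} if its degree is at least $8$. An edge of $\cF$ with two heavy triples is counted by $e_2(D)$, where $D$ is their intersection, so there are $o(n^3)$ such edges. Every other edge is counted by $e_0(D)$ for at least three pairs $D$. Thus
$$\sum_De_0(D)\geq3|\cF|-o(n^3)=(1-o(1))\,n\binom n2 .$$
By Lemma~\ref{links}(a), almost all $D$ have $e_0(D)=(1-o(1))n$. Now Lemma~\ref{links}(b) shows that, for some $\eta=o(1)$, almost every pair $D$ is {\it good} in the following sense: $\cF(D)$ has exactly one high vertex $h(D)$, and its degree is at least $(1-\eta)n$.

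The triples of degree at least $(1-\eta)n$ cover each good pair once. They cover every pair at most twice, because $e(D)\leq2n+O(1)$. Discard the $o(n^2)$ such triples that contain a pair which is not good. The remaining ones form a partial Steiner triple system $\cS$ that covers almost all pairs.

Consider the walk in $\cS$ of a uniformly random $(a,b,x)$. The triple $\{a,x,\tau_ax\}$ lies in $\cS$ with probability $1-o(1)$ and is independent of $b$. So $\{a,b,x_0,x_1\}\in\cF$ with probability $1-o(1)$. The same holds at each step, since $(a,b,x_i)$ is uniform. Also, with probability $1-o(1)$ the pair $D=\{a,b\}$ is good and no $x_i$ equals $h(D)$. The walk then lies in $\cF(D)-h(D)$, which has no $P_5$, so it repeats a vertex. By Lemma~\ref{group}, $\|\log_2n\|\to0$.
\end{proof}

\section{Proof of Theorem~\ref{diverge} on $1$-reducible trees}\label{s:diverge}

Fix $r\geq5$. Let $\cB_1$ consist of $r-1$ singletons and $\cR_1$ of $r^2$ singletons, and define
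$$\cB_k:=(r-k)\,\cone(\cB_{k-1}),\qquad\cR_k:=r^2\,\cone(\cR_{k-1})\qquad(2\leq k\leq r-2).$$
Obtain $\cQ$ from $P_5$ by replacing each edge $xy$ with $\{x,y\}\times\cR_{r-4}$, using new vertices each time. Let $\fP$ consist of
$$\cP_1:=\{a,b\}\times\cB_{r-2}\qquad\text{and}\qquad\cP_2:=\{a,b\}\times2\cQ .$$
Both are cones and $1$-reducible $r$-trees. We show that $\ex(n,\fP)\leq(\gamma_r+o(1))\binom n{r-1}$, with asymptotic equality along a sequence exactly when $\|\log_2n\|\to0$. Theorem~\ref{transfer} then gives Theorem~\ref{diverge}, with constant $s+\gamma_r$.

\medskip\noindent{\bf Step 1.} {\it Every $\cD^r_k$ is $\fP$-free, so Proposition~\ref{lower} applies.}

\begin{proof}
Suppose there is a copy of $\cP_1$, and let $z_1,z_2$ be the images of $a,b$. Assume that for some $2\leq i<r$ we have chosen $z_1,\dots,z_i$ containing no line, and a copy of $\cB_{r-i}$ in their link that avoids all sums $z_j+z_l$ with $j<l<i$. This copy has $i$ disjoint parts, and one of them avoids the $i-1$ sums $z_j+z_i$ with $j<i$. Let $z_{i+1}$ be its tip (its only vertex, if $i=r-1$), and continue inside this part. We end with an edge that contains no line, a contradiction.

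Suppose there is a copy of $\cP_2$. One of its two copies of $\cQ$ avoids $a+b$. By Proposition~\ref{C4}, the underlying $P_5$ has an edge $xy$ such that $\{a,b,x,y\}$ contains no line. Descend through the corresponding copy of $\cR_{r-4}$. At each level, one of the $r^2$ available vertices is not a sum of two vertices chosen before. Again we reach an edge without a line.
\end{proof}

\noindent{\bf Step 2.} {\it Let $\cF$ be a $\cP_1$-free $r$-graph on $[n]$. Then $|\cF|\leq(\gamma_r+o(1))\binom n{r-1}$, and the triples of degree at least $n^{r-7/2}$ form a partial Steiner triple system $\cS$. If asymptotic equality holds, then almost every pair lies in a triple of $\cS$ of degree $(1-o(1))\binom n{r-3}$.}

\begin{proof}
Let $2\leq k\leq r-2$ and let $\cL$ be a $\cB_k$-free $k$-graph. By Lemma~\ref{rich} it has at most $r-k-1$ rich vertices. After deleting them and $O(1)$ further vertices, no copy of $\cone(\cB_{k-1})$ remains. Therefore
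\begin{equation}\label{eq:rec}
|\cL|\leq\sum_{v\text{ rich}}\deg_\cL(v)+\frac nk\,\ex(n,\cB_{k-1})+o(n^{k-1}).
\end{equation}
Each degree is at most $\binom n{k-1}$, and $\ex(n,\cB_1)=r-2$. By induction,
$$\ex(n,\cB_k)\leq(b_k+o(1))\frac{n^{k-1}}{k!},\qquad\text{where }b_k:=\sum_{j=1}^kj(r-1-j).$$
Here $b_{r-2}=\binom r3$. The link of each pair in $\cF$ is $\cB_{r-2}$-free. Summing over pairs gives $r!\,|\cF|\leq(\binom r3+o(1))n^{r-1}$, which is the stated bound.

The link of each pair has at most one rich vertex, so $\cS$ is a partial Steiner triple system. In the case of asymptotic equality, almost all these links have $(b_{r-2}-o(1))n^{r-3}/(r-2)!$ edges. By~\eqref{eq:rec}, such a link has a rich vertex of degree $(1-o(1))\binom n{r-3}$.
\end{proof}

\noindent{\bf Step 3.} {\it If $\cF$ is $\fP$-free and $|\cF|=(\gamma_r-o(1))\binom n{r-1}$ along a sequence, then $\|\log_2n\|\to0$.}

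\begin{proof}
Consider walks in $\cS$. Call $(a,b,x)$ {\it typical} if each of the four sets $\{a,b,x_i,x_{i+1}\}$ has four elements and degree at least $\frac12\binom n{r-4}$. By Step 2, the triple $\{a,x,\tau_ax\}$ together with $b$ and $r-4$ further random vertices is an edge with probability $1-o(1)$. Since each $(a,b,x_i)$ is uniform, Markov's inequality shows that almost all $(a,b,x)$ are typical.

Fix $a,b$, and suppose that more than $25$ typical triples $(a,b,x)$ have walks with five distinct vertices. The maps $x\mapsto x_i$ are bijections, so two of these walks are disjoint. By Proposition~\ref{shadow}, the link of each of the eight corresponding $4$-sets contains a copy of $\cR_{r-4}$ avoiding any given $O(1)$ vertices. Choosing these copies one at a time yields $\cP_2$, a contradiction. So almost every walk repeats a vertex, and Lemma~\ref{group} applies.
\end{proof}

This completes the proof of Theorem~\ref{diverge}.

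\section{Reduction of tilings to degree patterns}\label{s:patterns}

Let $G$ be a graph of maximum degree at most $d$. A {\it pattern} is a finite graph tree $Y$, possibly a single vertex, with a {\it bound} $u(y)\in\{0,\dots,d\}$ at each vertex $y$. It {\it occurs in} $U\subseteq V(G)$ if $G[U]$ has a copy of $Y$ in which the image of each $y$ has degree at most $u(y)$ in $G$.

\begin{lemma}[Tilings and patterns]\label{patterns}
From a set of Wang tiles one can compute $d\geq1$ and a finite set of patterns with the following properties. Call a finite nonempty graph $G$ of maximum degree at most $d$ {\rm $\ve$-legal} if there is $U\subseteq V(G)$ with $|U|\geq(1-\ve)|V(G)|$ in which none of the patterns occurs.
\begin{itemize}
\item[{\rm(a)}] If the set tiles the plane, then for each $\ve>0$ there is an $\ve$-legal graph whose degrees are all odd.
\item[{\rm(b)}] If there is an $\ve$-legal graph for each $\ve>0$, then the set tiles the plane.
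\end{itemize}
\end{lemma}

\begin{proof}
A {\it label} is a tile together with a {\it position} in $\mathbb Z_3^2$. Two labels {\it fit} if their positions differ by one of $\pm e_1,\pm e_2$ and the two tiles match when placed side by side accordingly. Give the labels $\lambda$ distinct values $D(\lambda)\in\{21,31,41,\dots\}$, and let $d$ be the largest value.

Let $Y(\lambda_0,\dots,\lambda_j)$ be the pattern formed by a path $v_0\dots v_j$, where $v_i$ has bound $D(\lambda_i)$ and carries $D(\lambda_i)-4$ extra leaves. Unspecified bounds equal $d$. Our patterns are:
\begin{enumerate}
\item for each $k\in\{0,\dots,d\}$ other than $1$ and the values $D(\lambda)$, a star with $k$ leaves whose centre has bound $k$;
\item an edge with both bounds $1$;
\item five paths of length $2$ joined at a common end;
\item for each $\lambda$, a star with $D(\lambda)-3$ leaves of bound $1$ whose centre has bound $D(\lambda)$;
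\item $Y(\lambda_0,\lambda_1)$ if $\lambda_0,\lambda_1$ do not fit; $Y(\lambda_0,\lambda_1,\lambda_2)$ if $\lambda_0,\lambda_2$ have the same position; and $Y(\lambda_0,\dots,\lambda_4)$ if the positions are $p,\ p+e_1,\ p+e_1+e_2,\ p+e_2,\ p$ for some $p$.
\end{enumerate}

(a) Take a large square grid graph, and label its vertices by a tiling and by their coordinates modulo $3$. Attach leaves so that each vertex with label $\lambda$ has degree $D(\lambda)$. Let $U$ contain all vertices except the grid vertices on the boundary of the square. All degrees are odd, and $|U|\geq(1-\ve)|V(G)|$ if the square is large.

Patterns 1--3 clearly do not occur. A vertex of $U$ with degree between $D(\lambda)-4$ and $D(\lambda)$ is an interior grid vertex with label $\lambda$. It has only $D(\lambda)-4$ neighbours of degree $1$, which excludes pattern 4. An occurrence of a pattern in item 5 would give a grid path with the listed labels, and there is no such path.

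(b) The degrees are bounded, so for small $\ve$ the set $U$ contains a ball of large radius. By K\"onig's lemma there is a connected, possibly infinite, graph $G$ of maximum degree at most $d$ such that no pattern occurs in $V(G)$.

By pattern 1, every vertex has degree $1$ or degree $D(\lambda)$ for some $\lambda$. In the second case give it the label $\lambda$. By pattern 2, some vertex is labelled. A labelled vertex has at most four labelled neighbours, since five could be extended greedily to pattern 3. It has at least four by pattern 4. So a vertex with label $\lambda$ is adjacent to exactly $D(\lambda)-4$ leaves, and every path with labels $\lambda_0,\dots,\lambda_j$ extends to an occurrence of $Y(\lambda_0,\dots,\lambda_j)$.

By item 5, each labelled vertex has exactly one labelled neighbour in each of the directions $\pm e_1,\pm e_2$, and adjacent labels fit. Moving in direction $e_i$ therefore defines a permutation $\pi_i$ of the labelled vertices. The walk with steps $e_1,e_2,-e_1,-e_2$ is not a path, again by item 5. Only its two ends have the same position, so it is closed. Thus $\pi_1$ and $\pi_2$ commute. Fix a labelled vertex $v$ and put the tile of $\pi_1^i\pi_2^jv$ at $(i,j)$. This tiles the plane.
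\end{proof}

\section{Proof of Theorem~\ref{undecidable} on undecidability}\label{s:undecidable}

Fix $r\geq4$, and take $d$ and the patterns from Lemma~\ref{patterns}. We prove the following.

\begin{proposition}\label{encode}
One can compute a finite nonempty family $\fP$ of $1$-reducible $r$-trees, all of them cones, such that $\ex(n,\fP)/\binom n{r-1}$ tends to $rd$ if the set of tiles tiles the plane, and has upper limit less than $rd$ otherwise.
\end{proposition}

Theorem~\ref{undecidable} then follows from Theorem~\ref{transfer}, with $a=s+rd$.

The intended extremal $r$-graphs have two parts. The first consists of all $r$-sets that contain an edge of a bounded degree graph $G$. The second is a packing, in which an $(r-1)$-set is allowed fewer edges when its vertices have larger degrees in $G$. We balance the two parts so that the total size does not depend on $G$ asymptotically. A tree can then certify a lower bound on a degree of $G$ through the first part, and an upper bound through the second.

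\subsection*{The family}

Put $\rho:=r/2$, $K:=r^2d$ and
$$\kappa(j):=K-\rho j .$$
We only use $0\leq j\leq(r-1)d$, and in this range $\kappa(j)>d$.

We describe $3$-trees by graph forests with multiplicities. An edge $xy$ of multiplicity $f$ stands for $f$ triples $xyp$, where the {\it pages} $p$ are new vertices of degree $1$. An edge of multiplicity $K+1$ is {\it thick}. To attach an {\it $(\ell,f)$-probe} at $x$, add $d+1$ new vertices $y$, join each of them to $x$ by an edge of multiplicity $f$, and join each of them to $\ell$ new leaves by thick edges.

For $0\leq t\leq(r-3)d$, the family $\fP_3(t)$ consists of the following $3$-trees.
\begin{itemize}
\item[(F1)] The star $\cA_3$ with $d+1$ thick edges.
\item[(F2)] For $k,\ell\in\{0,\dots,d\}$, the star with $k$ thick edges, with an $(\ell,\lfloor\kappa(t+k+\ell)\rfloor+1)$-probe at its centre.
\item[(F3)] For each pattern $(Y,u)$ and each function $\ell:V(Y)\to\{0,\dots,d\}$, the tree $Y$ with thick edges, with an $(\ell(x),\lceil\kappa(t+u(x)+\ell(x))\rceil)$-probe at every vertex $x$.
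\end{itemize}
For $3\leq j<r$ and $0\leq t\leq(r-j-1)d$ define $\cA_{j+1}:=\cone((d+1)\cA_j)$ and
$$\fP_{j+1}(t):=\big\{\cone\big(t'\cA_j+(d+1)\cP\big):\ 0\leq t'\leq d,\ \cP\in\fP_j(t+t')\big\}.$$
Each $\cA_j$ is a cone and belongs to every $\fP_j(t)$. Let $\fP:=\fP_r(0)$. Since $r\geq4$, its members are cones. They are $1$-reducible $r$-trees by Section~\ref{s:def}.

\subsection*{The lower bound}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{kahn}
For each $q$ and $\ve>0$ there is $\delta>0$ with the following property. Let the edges of a $q$-graph have nonnegative weights, with total weight at most $1$ at each vertex and at most $\delta$ at each pair of vertices. Then there is a matching whose size is at least $1-\ve$ times the total weight.
\end{theorem}

Suppose the set tiles the plane, and fix $\ve>0$. Let $G$ be an $n$-vertex disjoint union of copies of the graph in Lemma~\ref{patterns}(a), and let $U$ be the union of the corresponding sets. Since $\ex(n,\fP)$ is nondecreasing, it is enough to consider such $n$. In Steps 1 and 2, $\deg$ without a subscript and $N(\cdot)$ refer to $G$. We write $\deg Z:=\sum_{z\in Z}\deg z$, and $\bar d$ for the average degree. For an $(r-1)$-set $Z$ the number $\kappa(\deg Z)$ is an integer, because all degrees are odd and so one of $r$ and $\deg Z$ is even.

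\medskip\noindent{\bf Step 1.} {\it There is an $r$-graph $\cE$ on $V(G)$ with $\deg_\cE(Z)\leq\kappa(\deg Z)$ for all $(r-1)$-sets $Z$, and}
$$|\cE|\geq\Big(rd-\frac{(r-1)\bar d}2-o(1)\Big)\binom n{r-1}.$$

\begin{proof}
Let $\varphi(z):=rd+\bar d/2-\rho\deg z\geq0$. Its average is $\bar\varphi=rd-(r-1)\bar d/2$. Give each $r$-set $E$ the weight $w(E):=\frac1n\sum_{z\in E}\varphi(z)$. The total weight is $\bar\varphi\binom{n-1}{r-1}$, and each $(r-1)$-set $Z$ has
$$\sum_{E\supseteq Z}w(E)\leq\sum_{z\in Z}\varphi(z)+\bar\varphi=\kappa(\deg Z).$$

Form an auxiliary $(r+1)$-graph. Its vertices are the $r$-sets, and $\kappa(\deg Z)$ slots for each $Z$. An edge consists of an $r$-set $E$ and one slot of each $(r-1)$-subset of $E$. Divide $w(E)$ equally among the edges that contain the vertex $E$. For large $n$ each vertex has weight at most $1$. Two vertices of an edge determine $E$, so each pair has weight $O(1/n)$. Let $\cE$ consist of the $r$-sets in the matching given by Theorem~\ref{kahn}.
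\end{proof}

Delete from $\cE$ the at most $K\ve n^{r-1}$ edges that are not inside $U$. Let $\cF$ consist of $\cE$ and all $r$-sets that contain an edge of $G$. There are $((r-1)\bar d/2+o(1))\binom n{r-1}$ sets of the second kind. Only $O(n^{r-2})$ of them lie in $\cE$, since only $O(n^{r-2})$ sets of size $r-1$ contain an edge of $G$. Hence
$$|\cF|\geq(rd-o(1))\binom n{r-1}-K\ve n^{r-1}.$$
The case $j=r$ of the next step says that $\cF$ is $\fP$-free. As $\ve$ is arbitrary, this gives the lower bound in Proposition~\ref{encode}.

\medskip\noindent{\bf Step 2.} {\it Let $3\leq j\leq r$, let $W$ be an independent set of $G$ of size $r-j$, and let $0\le t\leq\deg W$. Then $\cF(W)-N(W)$ is $\fP_j(t)$-free.}

\begin{proof}
We use induction on $j$. Let $j=3$ and $\cL:=\cF(W)-N(W)$. Suppose that $x,y$ are vertices of $\cL$ that are not adjacent in $G$, and put $Z:=W\cup\{x,y\}$. If $xyp\in\cL$, then $p\in N(x)\cup N(y)$ or $Z\cup\{p\}\in\cE$. So $xy$ has degree at most $\deg x+\deg y+\kappa(\deg Z)\leq K$ in $\cL$. Thus every embedding into $\cL$ sends thick edges to edges of $G$. This excludes (F1).

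Consider an embedded $(\ell,f)$-probe at $x$, where $f>d$. For one of its $d+1$ vertices $y$, neither $y$ nor any page of $xy$ is in $N(x)$. Also $\ell$ neighbours of $y$ are used as leaves, so they are not pages. Hence $f\leq\deg y-\ell+\deg_\cE(Z)$. As $f>d$, we have $\deg_\cE(Z)>0$. Using $\deg y\geq\ell$ and $\deg W\geq t$, we conclude that
$$x\in U\qquad\text{and}\qquad f\leq\kappa(t+\deg x+\ell).$$
In a copy of (F2) the centre has degree at least $k$, which contradicts this inequality. In a copy of (F3), every vertex $x$ of $Y$ would lie in $U$ and have degree at most $u(x)$. The pattern would then occur in $U$, a contradiction.

For the step from $j$ to $j+1$, suppose that $\cF(W)-N(W)$ contains $\cone(t'\cA_j+(d+1)\cP)$ with tip $c$, where $\cP\in\fP_j(t+t')$. The set $W':=W\cup\{c\}$ is independent. By induction each of the $t'$ copies of $\cA_j$ meets $N(c)$, so $\deg W'\geq t+t'$. One of the $d+1$ copies of $\cP$ avoids $N(c)$. It lies in $\cF(W')-N(W')$, contrary to the induction hypothesis.
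\end{proof}

\subsection*{The upper bound}

Now let $\cF$ be any $\fP$-free $r$-graph on $[n]$, with $n$ large. By Proposition~\ref{shadow}, $|\cF|=O(n^{r-1})$.

We first pass to $3$-uniform links. Let $3\leq j<r$, let $\cH$ be a $\fP_{j+1}(t)$-free $(j+1)$-graph, and let $c$ be one of its vertices. The link $\cH(c)$ contains no $(d+1)\cA_j$, so by Lemma~\ref{rich} its number $t'$ of rich vertices is at most $d$. By the same lemma, once the rich vertices are deleted it contains no $(d+1)\cP$ with $\cP\in\fP_j(t+t')$. Deleting $O(1)$ further vertices makes it $\fP_j(t+t')$-free.

Start with $\cF$ and apply this operation successively at $z_1,\dots,z_{r-3}$, where each $z_i$ is a vertex that is still present. The deletions at $z_i$ are fixed in terms of $z_1,\dots,z_i$. Call such a sequence $z=(z_1,\dots,z_{r-3})$ {\it admissible}. All but $O(n^{r-4})$ sequences are admissible. For each admissible $z$ we obtain
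\begin{itemize}
\item the set $V_z$ of the $n-O(1)$ remaining vertices;
\item the set $R_z$ of vertices that were deleted because they were rich, of size $t_z\leq(r-3)d$;
\item the $\fP_3(t_z)$-free $3$-graph $\cH_z$ induced on $V_z$ by $\cF(\{z_1,\dots,z_{r-3}\})$.
\end{itemize}

Let $m$ be the largest number of vertices in a member of any $\fP_3(t)$. Let $G_z$ be the graph on $V_z$ whose edges are the pairs of degree at least $m$ in $\cH_z$. If thick edges are mapped to edges of $G_z$, their pages can be chosen greedily at the end of an embedding. So $G_z$ has maximum degree at most $d$, by (F1).

For distinct nonadjacent $x,y\in V_z$, let $f_z(x,y)$ count the vertices $p$ with $xyp\in\cH_z$ that are adjacent in $G_z$ to neither $x$ nor $y$. Define the {\it score}
$$s_z(x,y):=f_z(x,y)+\rho\,(t_z+\deg_{G_z}x+\deg_{G_z}y).$$
All other pairs $(x,y)\in V_z^2$ have score $0$. Scores are multiples of $1/2$ and are at most $m+K$.

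\medskip\noindent{\bf Step 3.} {\it For each admissible $z$ there is a set $U_z\subseteq V(G_z)$ in which no pattern occurs, such that}
$$\sum_{(x,y)\in V_z^2}s_z(x,y)\leq Kn^2-\frac n2\,|V_z\setminus U_z|+O(n).$$

\begin{proof}
Here degrees and adjacency refer to $G_z$. Put $C:=m(m+d+1)$. Suppose that $x$ has $C$ non-neighbours $y$ with $\deg y=\ell$ and $f_z(x,y)\geq f$. For each of them, let $S_y$ consist of $y$, its $\ell$ neighbours, and $f$ of the vertices counted by $f_z(x,y)$. These vertices are all distinct and differ from $x$. A vertex $p$ counted by $f_z(x,y)$ is not adjacent to $x$, so it is counted for fewer than $m$ choices of $y$. Hence each vertex lies in at most $m+d+1$ of the sets $S_y$, and some $S_y$ avoids any given set of fewer than $m$ vertices. So, while embedding a member of $\fP_3(t_z)$, we can greedily attach an $(\ell,f)$-probe at $x$.

Suppose that $s_z(x,y)>K$ for $(d+1)C$ vertices $y$. Then $C$ of them have the same degree $\ell$, and they satisfy $f_z(x,y)>\kappa(t_z+\deg x+\ell)$. This yields (F2) with $k=\deg x$. So for each $x$ only $O(1)$ vertices $y$ have $s_z(x,y)>K$.

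Let $U_z$ be the set of those $x$ for which at least $(d+1)C$ vertices $y$ have $s_z(x,y)=K$. If $x\notin U_z$, then $s_z(x,y)\leq K-\frac12$ for all but $O(1)$ vertices $y$. The inequality follows.

Finally, suppose that a pattern $(Y,u)$ occurs in $U_z$. For each of its vertices $x$ there are a number $\ell(x)$ and $C$ non-neighbours $y$ of degree $\ell(x)$ with
$$f_z(x,y)=\kappa(t_z+\deg x+\ell(x))\geq\kappa(t_z+u(x)+\ell(x)).$$
Since $f_z(x,y)$ is an integer, we can attach the probes required in (F3), a contradiction.
\end{proof}

\noindent{\bf Step 4.} {\it Summing over admissible $z$, we have}
$$r!\,|\cF|\leq\sum_z\sum_{(x,y)\in V_z^2}s_z(x,y)+o(n^{r-1}).$$

\begin{proof}
In this step an $(r-1)$-set is {\it heavy} if its degree in $\cF$ is at least $\sqrt n$, and {\it light} otherwise. There are $O(n^{r-3/2})$ heavy sets.

Suppose an edge $E$ has at most one light $(r-1)$-subset. Assign it to a vertex $c\in E$ such that all $(r-1)$-subsets of $E$ through $c$ are heavy. Let $\cF_c$ consist of the sets $E\setminus\{c\}$ with $E$ assigned to $c$. It contains no $(d+1)\cA_{r-1}$, so $|\cF_c|=O(|\partial\cF_c|)$ by Proposition~\ref{shadow}. Each member of $\partial\cF_c$ forms a heavy set with $c$. Hence there are only $O(n^{r-3/2})$ such edges $E$.

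Give each ordering $(z_1,\dots,z_{r-3},x,y,p)$ of an edge $E$ a weight as follows. The weight is $0$ if $E\setminus\{p\}$ is heavy. It is $1$ if $E\setminus\{p\}$, $E\setminus\{x\}$ and $E\setminus\{y\}$ are all light. It is $\rho$ otherwise. If $E$ has exactly $j\geq2$ light subsets, then the average weight of its orderings is
$$\frac jr\left(1+\frac{r-2}2\Big(1-\frac{(j-1)(j-2)}{(r-1)(r-2)}\Big)\right)\geq\frac jr\Big(1+\frac{r-j}2\Big)\geq1 .$$
So the total weight is at least $r!\,|\cF|-o(n^{r-1})$.

We discard two kinds of orderings. In the first kind, $z$ is not admissible, or $\{x,y\}\not\subseteq V_z$, or $xy\in G_z$. There are $O(n^{r-2})$ such choices of $(z,x,y)$, and each has fewer than $\sqrt n$ extensions $p$ of nonzero weight. The second kind consists of the other orderings with $p\notin V_z\cup R_z$. Here $p$ is one of the $O(1)$ vertices deleted without being rich in the operation at some $z_i$. The $(r-i)$-uniform link considered in that operation has $E\setminus\{z_1,\dots,z_i\}$ as an edge, and $p$ has degree less than $n^{r-i-3/2}$ in it. So each kind has total weight $O(n^{r-3/2})$.

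Fix $(z,x,y)$ among the remaining orderings. At most $t_z+\deg_{G_z}x+\deg_{G_z}y$ choices of $p$ lie in $R_z$ or are adjacent to $x$ or $y$ in $G_z$. Each of these has weight at most $\rho$. Any other $p$ is counted by $f_z(x,y)$. For such $p$ the sets $E\setminus\{x\}$ and $E\setminus\{y\}$ have degree at most $m+O(1)$ in $\cF$, so they are light and the weight is at most $1$. The total weight for $(z,x,y)$ is therefore at most $s_z(x,y)$.
\end{proof}

Steps 3 and 4 together give
$$r!\,|\cF|\leq Kn^{r-1}-\frac n2\sum_z|V_z\setminus U_z|+o(n^{r-1}).$$
As $K=r^2d$, it follows that $\ex(n,\fP)\leq(rd+o(1))\binom n{r-1}$ for every set of tiles. Suppose that asymptotic equality holds along some sequence. Then for an extremal $\cF$ some admissible $z$ has $|V_z\setminus U_z|=o(n)$. The graphs $G_z$ so obtained are $o(1)$-legal, and by Lemma~\ref{patterns}(b) the set tiles the plane. This proves Proposition~\ref{encode}, and with it Theorem~\ref{undecidable}. \qed

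\section{Concluding remarks}

Berger's construction turns a Turing machine into a set of tiles that tiles the plane exactly when the machine never halts. Apply it to a machine that looks for a contradiction in ZFC. Theorem~\ref{undecidable} then yields a $1$-reducible $4$-tree $\cT$ and an integer $a$ such that, if ZFC is consistent, the formula $\ex(n,\cT)=(a+o(1))\binom n3$ is true but cannot be proved in ZFC.

Our arguments need $r\geq4$, and we do not know the answer to Question~\ref{question} for $r=3$. We also do not know whether the trees in Theorems~\ref{diverge} and~\ref{undecidable} can be chosen connected. Finally, $\cT_0$ contains a tight tree on seven vertices, so by Theorems~\ref{kalai} and~\ref{seven} the lower limit of $\ex(n,\cT_0)/\binom n3$ lies in $[3/4,1)$. It would be interesting to determine it.

\end{document}
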